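# Principal foliations of generic hypersurfaces: ten normal forms up to codimension four, and moduli in codimension five

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed oriented $n$-manifold, $n\ge3$. Let $\mathrm{Imm}$ be the space of smooth immersions $M\to\mathbb R^{n+1}$ with the $C^\infty$ topology, assumed nonempty. Let $k_1\le\dots\le k_n$ be the principal curvatures. The lines of curvature of $k_i$ form a foliation $\mathcal F_i$, which is *singular* where $k_i$ is multiple. Two germs of such foliations are *equivalent* if a germ of homeomorphism matches their singular sets and their leaves.

**Known results.** For surfaces, the generic umbilics $D_1,D_2,D_3$ are due to Darboux [2] and Gutierrez–Sotomayor [8]. The umbilics of one- and two-parameter families of surfaces were studied in [9] and [7]; see also Tari [15].

For $n=3$, Garcia [6] and Lopes–Sotomayor–Garcia [12] showed that the generic singular set is a curve. It consists of arcs of types $D_1,D_2,D_3$ and isolated points of types $D_{12},D_{23}$. The paper [12] describes the separatrix surfaces, and remarks without proof that each foliation is locally structurally stable. It also stresses that the plane field involved is not integrable, so the results on families of surfaces do not apply directly. I know of no classification for $n\geq4$.

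**New results.** We classify the singularities of codimension at most four in every dimension, and show that no countable classification can go further.

Let $q$ be a complex function of $(x,y,\lambda_1,\dots,\lambda_{n-2})$. Let $\mathcal F(q)$ be the foliation of $\{q\neq0\}$ tangent to $\cos\theta\,\partial_x+\sin\theta\,\partial_y$, where $\theta=\frac12\arg q$. Our models are the following.

| Type | Codimension | $q$ |
|---|---|---|
| $D_1$ | 2 | $x+iy$ |
| $D_2$ | 2 | $x+4iy$ |
| $D_3$ | 2 | $x-iy$ |
| $D_{12}$ | 3 | $(1+i\lambda_1)x+y+2iy$ |
| $F^\pm$ | 3 | $\pm x^2+\lambda_1+2iy$ |
| $T$ | 4 | $(1+\lambda_2+i\lambda_1)x+2iy$ |
| $C^\pm$ | 4 | $\pm x^3+\lambda_2x+\lambda_1+2iy$ |
| $K$ | 4 | $y+\lambda_2x+i(x^2-\lambda_1)$ |

The types $F^\pm$ are the two singular foliations at a $D_{23}$ point. The types $T,C^\pm,K$ correspond to the four umbilics of [7].

**Theorem A.** *There is an open dense set $\mathcal G\subset\mathrm{Imm}$ with the following property. Each $\alpha\in\mathcal G$ has a closed exceptional set $\Sigma\subset M$, a finite union of submanifolds of codimension at least five. At every singular point outside $\Sigma$, the germ of $\mathcal F_i$ is equivalent to the germ at $0$ of one of the ten models. The points of each type form a submanifold of the listed codimension, and they persist under small perturbations of $\alpha$.*

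For $n\le4$ the set $\Sigma$ is empty. So Theorem A gives normal forms and local stability at every point of a generic hypersurface of $\mathbb R^4$ or $\mathbb R^5$. Despite non-integrability, each single foliation is then locally homeomorphic to a family of planar foliations.

**Theorem B.** *Let $n\ge5$ and $1\le i\le n$. There is a nonempty open set $\mathcal U\subset\mathrm{Imm}$ with the following property. For every countable $\mathcal B\subset\mathcal G$, every $\alpha$ in a residual subset of $\mathcal U$ has a germ of $\mathcal F_i$ that is not equivalent to any germ of a principal foliation of a member of $\mathcal B$. This germ occurs on a stratum of codimension five where $k_i$ is only double.*

**Corollary.** *Some residual set of immersions has only countably many equivalence classes of germs of principal foliations if and only if $n\le4$.*

Indeed, suppose that $\mathcal R$ is such a set and $n\geq5$. Choose a countable $\mathcal B\subset\mathcal R\cap\mathcal G$ realizing all classes that occur in $\mathcal R\cap\mathcal G$. Theorem B then contradicts Baire's theorem.

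Besides transversality and the basic invariant manifold theorems, we use four standard facts.

- A normally attracting manifold of equilibria has an open basin. On it the endpoint map is a smooth submersion, which depends continuously on the field when the equilibria persist [5].
- The preparation theorem holds in finite differentiability, with loss of derivatives [11].
- A locally collared subset of a metric space is collared [1].
- A continuous map from a closed subset of a metric space to a convex subset of a Banach space extends continuously, with values in that convex set [4].

## 2. The ten types

Suppose $k_i$ is exactly double at $p$. Near $p$ the two eigenspaces span a smooth plane field $E$. Choose an orthonormal frame $e_1,e_2$ of $E$ and put
$$v_\theta=\cos\theta\,e_1+\sin\theta\,e_2,\qquad q=\pm\big(\tfrac12(II_{11}-II_{22})+i\,II_{12}\big).$$
With the appropriate sign, $\mathcal F_i$ is tangent to $v_\theta$ where $q=re^{2i\theta}$, $r>0$. In Sections 2, 4 and 5 the independent fields $e_1,e_2$ and the function $q$ are arbitrary, so the models are included.

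Assume that $dq_p$ is onto and $dq_p|_E\ne0$. Complete $q$ to coordinates $(q,s)$ centred at $p$, so that $s$ parametrizes $S=\{q=0\}$. Blow up $S$ by $q=re^{2i\theta}$, with $\theta$ taken modulo $\pi$. The field $rv_\theta$, defined up to sign, lifts to a smooth field
$$X:\quad \dot r=rA,\quad\dot\theta=B,\quad\dot s=rW,\tag{1}$$
where $A+2iB=e^{-2i\theta}dq(v_\theta)$ and $W=ds(v_\theta)$. It is also defined for small negative $r$.

The *fibres* $\{r=0,\ s=\text{const}\}$ are invariant. The equilibria are the zeros of $B$ on $r=0$. Their eigenvalues are $A$, $B_\theta$ and $n-2$ zeros. An equilibrium is a *saddle* if $AB_\theta<0$ and a *node* if $AB_\theta>0$.

**Lemma 1.** *The fibre over $p$ is of one of the following kinds.*

1. *It has one or three equilibria, all saddles.*
2. *It has two saddles, and a third equilibrium that is a node or has $A=0\ne B_\theta$.*
3. *It has one saddle and one double zero of $B$.*
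4. *It has one triple zero of $B$, at which $AB_{\theta\theta\theta}<0$.*

*Proof.* Since $B(\theta+\pi)=-B(\theta)$, there is a zero. Rotate it to $\theta=0$. Then $dq(e_1)=a$ and $dq(e_2)=\gamma+2ib$, with $a,b,\gamma$ real and not all zero. We get
$$\begin{aligned}A&=(a\cos\theta+\gamma\sin\theta)\cos2\theta+2b\sin\theta\sin2\theta,\\ B&=\sin\theta\,[(b-a)\cos^2\theta-\gamma\sin\theta\cos\theta-b\sin^2\theta].\end{aligned}\tag{2}$$
At $\theta=0$ we have $A=a$ and $B_\theta=b-a$. If $b\ne0$, then at any other zero
$$AB_\theta=-b(b-a)-b^2\tan^2\theta .$$
Suppose that $0$ is not a saddle, so $a(b-a)\ge0$. If $a\neq b$, then $b(b-a)>0$, which gives case 2. If $a=b\ne0$, we get case 3 or 4, according as $\gamma\ne0$ or $\gamma=0$. If $a=b=0$, then $0$ is a double zero and $\pi/2$ is a saddle. ∎

In case 1 the point $p$ has type $D_1$ or $D_3$. Otherwise let $e$ be the unique equilibrium over $p$ that is not a saddle, placed at $\theta=0$.

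If $A=0\ne B_\theta$ at $e$, choose the sign of $X$ so that $B_\theta>0$. A centre manifold is then a graph over $(r,s)$. On it $X=rY$, where $Y(e)=W(e)\ne0$ and $Yr=A$. The numbers $Y^jr(e)$ do not depend on the centre manifold, since its Taylor series is unique. Finally put $G=W\cdot\partial_sB$.

The remaining types are defined by the following conditions at $e$. Differentials are taken on $\{r=0\}$.

| Type | Conditions | Rank condition |
|---|---|---|
| $D_2$ | $AB_\theta>0$ | |
| $D_{12}$ | $A\ne0,\ B_\theta=0,\ B_{\theta\theta}\ne0$ | $dB\ne0$ |
| $T$ | $A\neq0,\ B_\theta=B_{\theta\theta}=0$ | $dB\wedge dB_\theta\ne0$ |
| $F^\pm$ | $A=0,\ B_\theta>0,\ \pm Y^2r>0$ | |
| $C^\pm$ | $A=Y^2r=0,\ B_\theta>0,\ \pm Y^3r>0$ | $dA\wedge dB\ne0$ |
| $K$ | $A=B_\theta=0,\ G\ne0$ | $dA\wedge dB\wedge dB_\theta\ne0$ |

Substitution in (1) shows that each model has the type of its name. In every row, the listed equations together with $B=0$ have independent differentials and determine $\theta$. This gives the assertions on codimension and persistence.

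To prove Theorem A it remains to show that these types are generic (Section 3), and that points of the same type have equivalent germs (Sections 4 and 5).

## 3. Genericity

Write the hypersurface as the graph of $h(u)$, where $u=(x,y,w)$, $w\in\mathbb R^{n-2}$, $dh(0)=0$, and $e_1=\partial_x$, $e_2=\partial_y$ at $0$.

Add to $h$ a homogeneous polynomial $P$ of degree $l+2\ge3$. Then $E$ changes by $O(|u|^l)$, and $q$ changes by
$$q_P+O(|u|^{l+1}),\qquad q_P=\pm\big(\tfrac12(P_{xx}-P_{yy})+iP_{xy}\big).$$
Hence $A+2iB$ changes by
$$e^{-2i\theta}(\cos\theta\,\partial_x+\sin\theta\,\partial_y)q_P+O(|u|^l).\tag{3}$$
This has three consequences.

(i) The cubic terms of $h$ make $dq_p$ arbitrary. By (2), the values $A,B,B_\theta,B_{\theta\theta}$ at a given angle are linear coordinates for $dq_p|_E$.

(ii) When $A(e)=0$, the vector $W(e)$ is $\pm\partial_x$. The coefficients of $x^4$, $x^5$ and $x^3y$ then enter $Y^2r$, $Y^3r$ and $G$ respectively, affinely and with nonzero slope. For example, $Y^3r$ is determined by the 2-jets of $A,B,W$. Adding $x^5$ changes these only by adding $\pm30x^2$ to $A$, which does not affect the 2-jet of the centre manifold.

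(iii) The terms $w_j\cdot(\text{cubic in }x,y)$ add arbitrary linear forms in $w$ to $dA,dB,dB_\theta$. If $dq_p|_E$ is invertible, these restrict to all forms on $T_pS$. Otherwise they restrict to all forms vanishing on $W(e)$.

The singular 5-jets that are of none of the ten types form a semialgebraic set. It is covered by the following sets.

- The multiplicity is at least three. This has codimension $5$.
- $dq|_E=0$. This has codimension $6$.
- $A=Y^2r=Y^3r=0$ with $B_\theta\neq0$, or $A=B_\theta=G=0$. By (i) and (ii), this has codimension $5$.
- $dq$ is not onto. This has codimension $n+1$.
- A rank condition fails. By (iii), this has codimension $3+(n-2)$ for $D_{12}$, and $4+(n-3)$ for $T,C^\pm,K$.

So its closure has codimension at least $\min(5,n+1)$. Let $\mathcal G$ consist of the immersions whose 5-jet is transverse to the canonical Whitney stratification of this closure. It is open and dense. Take $\Sigma$ to be the preimage of the closure.

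## 4. Equivalence for the types other than K

### 4.1 Two lemmas

**Lemma 2.** *Let $D$ be a closed ball. Consider a smooth field on $[0,\varepsilon)\times D\times\mathbb R^m\ni(R,w,s)$ with $\dot R=Ra$, $a>0$, and $\dot s=O(R)$. Suppose it points inward along $\partial D$, and all orbits in $\{0\}\times D\times\{0\}$ tend to one hyperbolic sink of the restricted field. Collapse each $\{0\}\times D\times\{s\}$ to a point, and let $\partial$ be the image of $\{w\in\partial D\}$.*

*Then near $R=s=0$ the quotient is homeomorphic to $\partial\times[0,\varepsilon)$. The orbits in $R>0$ run along the lines $\{z\}\times[0,\varepsilon)$.*

*Proof.* Send $(z,t)$ to the point with $R=R(z)+t$ on the forward orbit of $z$. If $R(z)=0$, use instead the unstable curve of the equilibrium over $s(z)$.

A backward orbit either reaches $\partial$ or tends to one of these equilibria, in which case it is that unstable curve. So the map is a bijection of germs.

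Orbits close to an unstable curve reach $\partial$ with $R$ close to $0$, and $|ds/dR|$ is bounded. Hence the inverse map is continuous. Local compactness finishes the proof. ∎

The next lemma is a form of the reduction principle [13, 14]. We will need its proof again.

**Lemma 3.** *Suppose an equilibrium has one negative eigenvalue and all others zero. Let $\mathcal N$ be a $C^k$ centre manifold, with $k$ large.*

(a) *There is a $C^1$ chart $(z,v)$, equal to $(\mathrm{id},0)$ on $\mathcal N$, in which the field is a positive multiple of $\dot z=Z(z)$, $\dot v=-v$.*

(b) *After a further homeomorphism preserving $z$, one may replace $Z$ by any positive $C^1$ multiple of itself.*

*Proof.* (a) Write $\mathcal N=\{v=0\}$ and rescale time so that $\dot v=-v$, $\dot z=Z(z,v)$. The matrix $\partial_zZ(0)$ is nilpotent. After a linear change and a cutoff, $\|\partial_zZ\|\le\frac14$ and the second derivatives of $Z$ are bounded.

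Let $\Phi_t$ be the flow of $Z(\cdot,0)$. Along an orbit,
$$\frac d{dt}\Phi_{-t}(z(t))=D\Phi_{-t}\,\big[Z(z(t),ve^{-t})-Z(z(t),0)\big].$$
First derivatives of the flows are $O(e^{t/4})$, and second derivatives are $O(e^{t/2})$. So the right side is $O(e^{-t/4})$ in $C^1$. The limit $\lim_{t\to\infty}\Phi_{-t}(z(t))$ is the required new coordinate $z$.

(b) The fields $(Z,-v)$ and $(gZ,-gv)$ have the same orbits. Extend $g$ so that it is bounded above and below by positive constants. For the second field, let $\tau$ be the time elapsed since $|v|=1$, and replace $v$ by $\operatorname{sign}(v)e^{-\tau}$. This gives $(gZ,-v)$. ∎

### 4.2 Gluing

Take a closed arc of the fibre whose only equilibrium is an interior saddle, say at $\theta=0$ with $A>0$. For large $C$, the function $R=re^{-C\theta^2}$ satisfies the hypothesis of Lemma 2. So the corresponding sector of $M$ is a collar on its two sides $\{\theta=\text{const},\ r\ge0\}$. Any homeomorphisms of the sides that preserve $S$ and agree on it therefore extend to an equivalence of such sectors. This settles $D_1$ and $D_3$: use the identity in $(r,s)$ on every side.

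Now consider two points of the same type, other than $D_1,D_3,T$. Suppose we have an orbit equivalence between neighbourhoods of $e$ and $e'$ in $\{r\geq 0\}$ that takes fibres to fibres. Near $(0,\pm\delta,0)$ it takes the sides $\theta=\pm\delta$ to topological transversals. These are graphs in flow boxes, so we can slide them along orbits onto sides $\theta=\text{const}$.

By Lemma 1, the rest of the fibre consists of one or two saddle arcs. Extending over their sectors gives an equivalence of the full germs. For this argument it suffices that the local equivalence be defined after collapsing the fibres, and that it lift to a homeomorphism near $(0,\pm\delta,0)$.

### 4.3 Types $D_2$, $D_{12}$, $F^\pm$, $C^\pm$

**Type $D_2$.** Replace $s$ by the endpoint map of the nodes, which equals $s$ on $r=0$. We get a family of planar sinks with invariant line $r=0$. A level set of a quadratic Lyapunov function, together with flow time, conjugates it to the constant family of radial sinks.

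**Type $D_{12}$.** Here $\{r=0\}$ is a centre manifold. By the preparation theorem, $B|_{r=0}$ is a positive multiple of $\theta^2+s_1$ in suitable fibred coordinates. Lemma 3 gives the normal form
$$\dot\theta=\theta^2+s_1,\qquad\dot s=0,\qquad\dot v=-v,\qquad v\ge0.\tag{4}$$

**Types $F^\pm$, $C^\pm$.** On a centre manifold, straighten $Y$ to $\partial_x$. By the preparation theorem and the defining conditions, there are coordinates $(x,\lambda)$ in which $Y=\partial_x$ and $r$ is a positive multiple of
$$P=\pm x^2+\lambda_1\qquad\text{or}\qquad P=\pm x^3+\lambda_2x+\lambda_1.$$
Lemma 3 gives
$$\dot x=P(x,\lambda),\qquad\dot\lambda=0,\qquad\dot v=v.\tag{5}$$
Each fibre is the strong unstable curve of its equilibrium, so it becomes a $v$-line over $P=0$. Thus $\{r\ge0\}$ becomes $\{P\ge0\}$.

In each case §4.2 finishes the proof. By Lemma 3(a), the forms (4) and (5) hold in $C^1$ charts if we allow a positive factor in the first equation.

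### 4.4 Type $T$

Here there is no saddle. Cut the fibre open to $[-\frac\pi2,\frac\pi2]$, with $A(e)<0$ and $B$ a positive multiple of $\sin^3\theta$. Modify $s$ by $O(r)$ so that it is constant on leaves near the cut. Put $R=re^{-C\theta^2}$ with $C$ large, and rescale time so that $\dot R=-R$.

Extend the field to all $\theta\in\mathbb R$ without new equilibria, with $\dot s=0$ for $|\theta|\ge\frac\pi2$ and $\dot\theta=\pm1$ far away. Orbits spend a bounded time between a small neighbourhood of $e$ and the region where the field is constant. So the estimates of Lemma 3(a) hold along the whole arc.

We obtain $C^1$ coordinates $(R,\theta,s)$ in which $\dot s=0$ and $\dot\theta$ is independent of $R$. The new $s$ equals the old one on the cut, so it is a first integral on a full neighbourhood of $p$. By preparation, we may assume that near $e$ the velocity $\dot\theta$ is a positive multiple of $\theta^3+s_2\theta+s_1$.

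Let $m_-(s)\le m_+(s)$ be the extreme real roots of this cubic. Let $\Pi$ be a small section $R=\varepsilon$, and put
$$\Pi_0=\{m_-(s)\le\theta\le m_+(s)\}\subset\Pi.$$
Leaves through $\Pi_0$ tend to $S$. Every other leaf crosses the cut and joins two points $\theta_-<m_-$ and $\theta_+>m_+$ of $\Pi$. For fixed $s$ these leaves are nested, and they are parametrized by $\Delta=\theta_+-\theta_->m_+-m_-$.

Given two systems of type $T$, map $\Pi\to\Pi'$ by the identity on $\Pi_0$. Elsewhere, map it so as to preserve $s$, $\Delta$ and the label $\pm$.

To check continuity on $\Pi_0$, take a sequence of leaves whose crossings of the cut tend to a point $s\in S$. Then $\theta_+\to m_+(s)$ unless $m_+(s)$ is a double root, and likewise for $\theta_-$. At most one of the two is a double root. At a triple root both limits are forced. So $s$ and $\lim\Delta$ determine both limits, in the same way for both systems. Hence the map is a homeomorphism.

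Follow each point of $\Pi$ until it reaches the cut or $S$, and parametrize this arc affinely in $R$. This presents a neighbourhood of $p$ as a quotient of $\Pi\times[0,1]$. Our homeomorphism respects the identifications, so it induces an equivalence.

## 5. Equivalence for type K

### 5.1 A second blow-up

By (2), $A=\gamma\theta+\cdots$ and $B=-\gamma\theta^2+\cdots$ on the fibre. Take $A$ as a new angular coordinate, again called $\theta$. On $r=0$ we then have
$$\dot\theta=-2x(s)-c(s)\theta-(1+o(1))\theta^2.$$
By the rank condition, $x$ and $c$ are part of coordinates $(x,c,\mu)$ on $S$. The set $V=\{x=c=0\}$ consists of points of type $K$, so the coefficient of $\theta^2$ is $-1$ all along $V$.

Since $G\ne0$, the ratio $\dot x/r$ is nonzero at $e$. Reverse $X$ if necessary and multiply $r$ by a positive function of $\mu$. Give $(r,x,\theta,c,\mu)$ the weights $(3,2,1,1,0)$. Up to terms of higher weight, $X$ is then
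$$\dot x=r,\quad\dot r=r\theta,\quad\dot\theta=-2x-c\theta-\theta^2,\quad\dot c=0,\quad\dot\mu=0.\tag{6}$$

Substitute $(r,x,\theta,c)=(\rho^3\bar r,\rho^2\bar x,\rho\bar\theta,\rho\bar c)$, with the barred point on $S^3$, and divide $X$ by $\rho$. The result is smooth across $\rho=0$. On $\rho=0$ it is the field induced by (6). Near $\bar r=0$, away from the $\theta$-axis, we may choose $\rho$ to be a function of $(x,c)$. There the field again has the form (1), so the local normal forms of Section 4 apply, also at $\rho=0$.

### 5.2 The dynamics of (6)

The system (6) has the first integral $\lambda=x^2+(\theta+c)r$. On $r>0$ it becomes
$$\dot x=r,\qquad\dot r=\lambda-x^2-cr,\tag{7}$$
with $\theta=dr/dx$. This is the Fisher–Kolmogorov–Petrovsky–Piskunov travelling wave equation.

Use $r\,dr/dx=\lambda-x^2-cr$. Every forward orbit reaches or tends to $r=0$ at finite $x$. Every backward orbit does the same, or has $x\to-\infty$ and $r^2\sim-\frac23x^3$.

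Three invariant weighted rays give equilibria on the sphere:

- the positive $\theta$-axis, with eigenvalues proportional to $4,2,1$ on the sphere and $-1$ radially;
- the negative $\theta$-axis, with the opposite eigenvalues;
- the curve $c=\lambda=0$, $r^2=-\frac23x^3$, with eigenvalues proportional to $6,4,1$ on the sphere and $-1$ radially. For this computation use the coordinates $\frac12r^2+\frac13x^3$, $\lambda$, $c$.

Remove small weighted cones around these rays, with boundaries $I,O,J$ respectively, transverse to the flow. In what remains, collapse the fibres. Call the result the *core*. Orbits enter it through $I$ and $J$, and leave it through $O$.

The other equilibria satisfy $r=0$ and $\theta^2+c\theta+2x=0$. Their eigenvalues are $\theta$ and $-2\theta-c$. They divide $S$ into four closed sectors.

| Sector | Equilibria over its interior |
|---|---|
| $S_3=\{x\le0\}$ | two saddles |
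| $S_+=\{0\le8x\le c^2,\ c\ge0\}$ | a saddle and a sink |
| $S_1=\{8x\ge c^2\}$ | none |
| $S_-=\{0\le8x\le c^2,\ c\le0\}$ | a saddle and a source |

Off $V$, the walls $\Gamma_\pm=S_\pm\cap S_1$ have type $D_{12}$. The walls $\Lambda_\pm=S_\pm\cap S_3$ have type $F^\mp$.

For $s\in S_3\cup S_+$, let $a_s$ be the incoming saddle separatrix. For $s\in S_3\cup S_-$, let $u_s$ be the outgoing one. By (4) and (5), both families extend continuously to the walls. On $\Lambda_+$, the arc $u_s$ shrinks to a point.

Suppose $s\in S_+$ has $x=x_0=\sqrt\lambda>0$, so $c^2\ge8x_0$. We use the classical barrier $r=\frac c2(x_0-x)$, $x<x_0$. On it,
$$\frac{dr}{dx}=\frac{2(x_0+x)}c-c<-\frac c2 ,$$
so orbits cross it downward. Therefore the outgoing separatrix from $-x_0$ ends at $x_0$, and so do all orbits below it.

The separatrix $a_s$ lies strictly above the barrier. This follows from its slope when $c^2>8x_0$, and from continuity and strict crossing when $c^2=8x_0$. Hence $a_s$ comes from $J$.

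For $s\in S_3$, the separatrix $a_s$ also comes from $J$, because $\dot r<0$ on $r=0$ to its left. As $x$ increases along leaves, there are no other connections between singular points.

### 5.3 The actual field

On $\rho=0$, every orbit in the core runs from $I$, $J$ or an equilibrium to $O$ or an equilibrium, and there are no cycles of connections. By the local normal forms and compactness, orbits with small $\rho$ stay close to these possibly broken orbits. The four walls persist and are transverse to $\rho=0$. The continuous families $a_s,u_s$ persist too, and each $a_s$ starts on $J$.

Consider a leaf that ends in $S_+\setminus\Lambda_+$ and is not $a_s$. A transversal to it carries a $C^1$ submersion $\pi$ to the blown-up $S$. This is the endpoint map of the sinks or, near $\Gamma_+$, the coordinate $s$ of (4). A nearby leaf ends at $\pi$ if $\pi\in S_+$, and exits through $O$ otherwise.

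Put $f(s)=\pi(u_s)$. On $\rho=0$ this is the reflection $x\mapsto-x$. Near $\Lambda_+$ it is the reflection in the chart (5). It is a local diffeomorphism along $\rho=0$, because the flow preserves that hypersurface. So for small $\rho$ there is a closed subsector $S_*\subset S_3$ such that:

- $f:S_*\to S_+$ is a diffeomorphism in blown-up coordinates, and is the identity on $\Lambda_+$;
- $u_s$ ends at $f(s)$ for $s\in S_*$;
- every other $u_s$ exits through $O$.

### 5.4 Five families of leaves

Consider the leaves of the core that run as follows.

| $\mathcal C_1$ | $\mathcal C_2$ | $\mathcal C_3$ | $\mathcal C_4$ | $\mathcal C_5$ |
|---|---|---|---|---|
| $J\to O$ | $I\to O$ | $J\to S_+$ | $I\to S_+$ | $S_-\to O$ |

Ends on $I,J,O$ are understood to lie off $S$. Let $\mathcal C_j$ denote the closure of the corresponding family in the Hausdorff metric. Its elements are points, or possibly broken leaves on which $x$ is strictly increasing. We parametrize them on $[0,1]$ affinely in $x$. This parametrization depends continuously on the element.

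**Lemma 4.** (a) *The maps taking an element to its endpoint in $S_\pm$ make $\mathcal C_3,\mathcal C_4$ trivial bundles of closed intervals over $S_+\setminus\Lambda_+$, and $\mathcal C_5$ such a bundle over $S_-\setminus V$. Over each omitted point there is a single element. With $s'=f^{-1}(s)$, the ends of the interval over $s$ are:*

- *for $\mathcal C_3$, the elements $a_s$ and $a_{s'}\cup u_{s'}$;*
- *for $\mathcal C_4$, the elements $u_{s'}$ and $\{s\}$;*
- *for $\mathcal C_5$, the elements $u_s$ and $\{s\}$.*

(b) *The germs of $\mathcal C_1,\mathcal C_2$ at $\{p\}$ are homeomorphic to the germ of a closed $(n-1)$-dimensional half-space at a boundary point. Put $S_{**}=\overline{S_3\setminus S_*}$.*

*The boundary of $\mathcal C_1$ consists of: the $a_s$ with $s\in S_3\cup S_+$; the elements of $\mathcal C_3$ over $\Gamma_+$; the $a_s\cup u_s$ with $s\in S_{**}$; and the $a_s\cup\sigma$ with $\sigma\in\mathcal C_5$ over $s\in\Lambda_-$.*

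*The boundary of $\mathcal C_2$ consists of: the points of $S_1$; the elements of $\mathcal C_4$ over $\Gamma_+$; the $u_s$ with $s\in S_{**}\cup S_-$; and the elements of $\mathcal C_5$ over $\Gamma_-$.*

*Proof.* First take the closures in the blown-up core, including $\rho=0$. We give a chart at each element, using crossing points with a transversal.

Passage near a saddle causes no difficulty. By Lemma 2, it identifies half of a transversal to the separatrix with a side $\{\theta=\text{const},\ r\geq0\}$. This identification is a homeomorphism and preserves $\rho=0$. By §5.3, the following cases are exhaustive.

1. *The nearby orbits pass only saddles.* The family is a transversal or a half-transversal. For interior points of $S_1$, use $I$.

2. *The element ends in $S_+\setminus\Lambda_+$ and is not $a_s$.* Use a transversal carrying $\pi$. The family is given by $\pi\in S_+$ for $\mathcal C_3,\mathcal C_4$, and by $\pi\in S_1$ for $\mathcal C_1,\mathcal C_2$.

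   If the element contains $u_{s'}$, there is one more inequality $y\ge0$, where $y$ is a defining function of $\bigcup u_s$. The pair $(\pi,y)$ is a chart because $f$ is a local diffeomorphism. If the element is a point, the same holds on $I$ with $y=\bar r$.

3. *The element is $a_s$, with $s\in S_+\setminus\Lambda_+$.* If $s\in\Gamma_+$, use the section $v=\varepsilon$ of (4). There $\mathcal C_3=\{s_1\le0,\ \theta\le\sqrt{-s_1}\}$, and $\mathcal C_1$ is the closure of the complement.

   If $s\notin\Gamma_+$, then $\mathcal C_1$ falls under case 1. The family $\mathcal C_3$ has the chart $(\pi,\bar r)$, $\bar r\ge0$, on a side between the saddle and the sink.

4. *The element starts in $S_-\setminus\Lambda_-$.* Reverse time in cases 2 and 3.

5. *The nearby orbits pass, or start near, the degenerate equilibrium over $\Lambda_-$.* Use (5) with $P=x^2-\lambda\geq0$, on the exit boundary $\{|v|=\delta\}\cup\{x=\delta\}$ of a small box. There $\mathcal C_5=\{\lambda\ge0,\ x\ge0\}$, with starting point $x=\sqrt\lambda$. This is a family of intervals. Also $\mathcal C_1=\{\lambda\le0\}\cup\{x\le0\}$, which is a manifold with boundary.

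The walls are transverse to $\rho=0$. So each of these $C^1$ charts has a coordinate that is absent from the inequalities and along which $\rho$ has nonzero derivative. Replace that coordinate by $\rho$. This shows that the face $\rho=0$ of each family is locally collared.

(a) The charts show that each endpoint map is locally the projection of a product with a one-manifold. It is also proper, so it is a bundle. On $\rho=0$ its fibres are the intervals of leaves of (7) between the stated ends. The base is contractible, so the bundle is trivial. Over $\Lambda_+$ the fibres degenerate, because $a_s$ is the only leaf of the core ending at $s\in\Lambda_+$.

(b) The face $\rho=0$ of $\mathcal C_1$ or $\mathcal C_2$ is the product of the $\mu$-space with a compact surface. The interior of this surface embeds in the disc $O\cap\{\rho=0,\ \mu=0\}$, so the surface is planar. Its boundary is the single circle formed by the four listed pieces. Hence it is a disc.

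By the collaring theorem, a neighbourhood of the face is $D^2\times[0,\varepsilon)\times\mathbb R^{n-4}$. Blowing down collapses each $D^2\times\{0\}\times\{\mu\}$ to a point. This gives a half-space. ∎

### 5.5 Construction of the equivalence

Take two systems of type $K$. Choose a homeomorphism $S_+\to S'_+$ preserving the walls. Transport it to $S_*$ using $f$ and $f'$, and extend it over the other sectors. This defines $H:S\to S'$ with $Hf=f'H$. Extend $H$ over all $a_s$ and $u_s$, affinely in $x$.

We now use the following extension step. Suppose $H$ is defined on a closed set containing the elements of a closed subfamily $\partial\mathcal C\subset\mathcal C$. Suppose the other elements are arcs, disjoint from this set and from each other except for endpoints in $S$. Let $g:\mathcal C\to\mathcal C'$ be a homeomorphism that agrees with $H$ on $\partial\mathcal C$ and on those endpoints.

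For a nonconstant $\sigma\in\partial\mathcal C$, write $H\circ\sigma=g(\sigma)\circ\tau_\sigma$. Here $\tau_\sigma$ is an increasing homeomorphism of $[0,1]$, depending continuously on $\sigma$. Such homeomorphisms form a convex set. So $\tau$ extends continuously to all nonconstant elements. Put
$$H(\sigma(t))=g(\sigma)(\tau_\sigma(t)).$$
This formula is continuous in $(\sigma,t)$, also at constant elements, where diameters tend to zero. It respects all identifications. By compactness it extends $H$ to a homeomorphism.

Apply the step first to $\mathcal C_3,\mathcal C_4,\mathcal C_5$, with $g$ a bundle isomorphism from Lemma 4(a). Continuity of $g$ at the one-element fibres follows from properness. Now $H$ induces homeomorphisms of the boundaries of $\mathcal C_1$ and $\mathcal C_2$. By Lemma 4(b) these extend to the whole families, and we apply the step again.

We obtain an equivalence of the cores that preserves $I$, $J$ and $O$. By Lemma 2 with $R=\rho$, the three removed cones are collars on $I,J,O$, with orbits as collar lines. Extend $H$ over them as a product. The result is a local equivalence of the kind required in §4.2. This completes the proof of Theorem A. ∎

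## 6. Moduli in codimension five

Call a leaf a *bridge* if both ends of its lift tend to nodes. Lying on a bridge is an open condition on the point and the immersion.

A small transversal $Q$ to a bridge has dimension $d=n-1$. It carries two endpoint submersions $\pi_\pm:Q\to S$. Their kernels form a pair of line fields on $Q$, which we call the *endpoint pair*. We show that bridges accumulate robustly at some points, that endpoint pairs are topologically rigid, and that their jets can be perturbed freely.

### 6.1 Small bridges

**Lemma 5.** *For $n\ge5$ there is a nonempty open set $\mathcal U\subset\mathrm{Imm}$ with the following property. Each $\alpha\in\mathcal U$ has a point $p$, on a stratum of codimension five where $k_i$ is double, such that every neighbourhood of $p$ contains the closure of a bridge of $\mathcal F_i$.*

*Proof.* By Section 3, we can choose a jet with $dq$ onto, $dq|_E\ne0$, and
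$$A=B=B_\theta=G=0,\qquad dB\ne0\quad\text{at }e.\tag{8}$$
As in §5.1, use $A$ as the angular coordinate $\theta$. Let $\lambda(s)$ be the value of $\dot\theta$ at $r=\theta=0$. Then $d\lambda\neq0$ and $d\lambda(W)=0$ at $e$. Choose coordinates $s=(x,\lambda,\mu)$ with $W(e)=\partial_x$.

Rescale $x,\theta$ by $\varepsilon$ and $r,\lambda,\mu$ by $\varepsilon^2$. As $\varepsilon\to0$, the field $X/\varepsilon$ converges smoothly on compact sets to
$$\dot x=r,\quad\dot r=r\theta,\quad\dot\theta=\lambda+b_1x\theta-\theta^2+b_3r,\quad\dot\lambda=r(b_2x+b_4\theta),\tag{9}$$
with $\dot\mu/r$ linear in $x,\theta$.

In the original angular coordinate, $b_1=d(B_\theta+2A)(W)$. By (3), the coefficient of $x^4$ in $h$ adjusts $b_1$ freely without affecting (8). The coefficient of $x^4y$ then adjusts $b_2$ freely without affecting $b_1,b_3,b_4$. Arrange that
$$b_1<-4,\qquad b_2=12+2(2b_1+b_3+b_4).$$
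Then (9) has the orbit
$$r=1-x^2,\quad\theta=-2x,\quad\lambda=\theta^2-b_1x\theta-(2+b_3)r,\qquad|x|<1.$$
At its ends $x=\pm1$, the nonzero eigenvalues are $\mp2$ and $\pm(b_1+4)$. So it joins a source node to a sink node. This connection persists for small $\varepsilon$ and for nearby $b_j$.

The differentials $dA,dB,dB_\theta$ are independent, since $A_\theta\ne0$, $dB\neq0$, $dB(W)=0$ and $b_1\ne0$. As $n\ge5$, small terms $w_jx^3y$ make $dG$ independent of them. So (8) has a nearby solution for every nearby immersion. Finally, insert this jet into any immersion by a cutoff in a graph chart. ∎

### 6.2 Rigidity

We use Dufour's rigidity of planar 3-webs [3] in the following form.

*Suppose $a(F(x,y))=\tilde F(b(x),c(y))$, where $a,b,c$ are local homeomorphisms of the line and $F,\tilde F$ are smooth with nonzero first partial derivatives. Then $a,b,c$ are smooth.*

For completeness, here is a proof. The relation is symmetric in $a,b,c$. The monotone function $b$ is differentiable almost everywhere, and varying $y$ shows that $a$ is differentiable everywhere. By symmetry so are $b$ and $c$. Now $a'(F)F_x=\tilde F_1(b,c)\,b'$. Fixing $x$ shows that $c\in C^m$ implies $a\in C^{m+1}$, and induction finishes the proof.

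**Lemma 6.** *Let $\xi,\eta$ be pointwise independent, bracket-generating vector fields on an open subset of $\mathbb R^d$, $d\ge3$. Let $h$ be a homeomorphism taking their orbits to those of smooth nonvanishing fields $\tilde\xi,\tilde\eta$ respectively. Then $h$ is a smooth diffeomorphism on some nonempty open set.*

*Proof.* We pass to smaller open sets freely. We repeatedly use the following fact.

$(*)$ A smooth injective map between open subsets of $\mathbb R^m$ is a local diffeomorphism on a dense open set.

Let $\Phi(t_1,\dots,t_N)$ be the endpoint of the path that starts at $z$ and follows the two fields alternately for times $t_j$. For $N=d$, any $z$ and either initial field, $\Phi$ has rank $d$ at some arbitrarily small $t$. This is Krener's argument [10]: a submanifold of dimension less than $d$ cannot be everywhere tangent to both fields, so each new segment can raise the rank.

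*Step 1: two first integrals.* Take $N=d$ with last field $\eta$, and restrict $\Phi$ to an open set where it is a diffeomorphism. Since $h$ takes alternating paths to alternating paths, $h\Phi=\tilde\Phi\tau$. Here $\tau$ is continuous and injective, and $\tau_1=\chi(t_1)$ for a homeomorphism $\chi$. By invariance of domain and $(*)$, we may assume that $\tilde\Phi$ is a diffeomorphism too.

Let $u,\tilde u$ be the first components of $\Phi^{-1},\tilde\Phi^{-1}$. Then
$$\tilde u\circ h=\chi\circ u,\qquad \eta u=\tilde\eta\tilde u=0.$$
By bracket generation, we may assume $\xi u\ne0$. Then $\tilde u$ is strictly monotone on $\tilde\xi$-orbits, so we may assume $\tilde\xi\tilde u\ne0$.

Exchanging the two fields gives functions $v,\tilde v$ with $\tilde v\circ h=\psi\circ v$. Rescale the fields so that
$$\xi u=\eta v=1,\qquad\xi v=\eta u=0,$$
and likewise for $\tilde\xi,\tilde\eta$.

*Step 2: a web.* Describe an alternating path starting with $\xi$ by the values $\ell_1,\ell_2,\dots$ of $u,v,u,\dots$ at the ends of its segments. The resulting smooth endpoint maps satisfy
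$$h\Psi(\ell_1,\ell_2,\ell_3,\dots)=\tilde\Psi(\chi(\ell_1),\psi(\ell_2),\chi(\ell_3),\dots).\tag{10}$$

Concatenate three short blocks of $d$ segments, each of full rank. Put
$$V_j=\frac{\partial\Psi}{\partial\ell_j}=\frac{\partial\Phi}{\partial t_j}-\frac{\partial\Phi}{\partial t_{j+2}}.$$
The $d-2$ vectors $V_j$ with $j$ and $j+2$ in one given block form a basis of $\ker du\cap\ker dv$. Choose such indices $j_2,j_3$ in the second and third blocks, with $V_{j_2},V_{j_3}\notin\operatorname{span}(V_2,\dots,V_{d-2})$.

For each $j\in\{1,j_2,j_3\}$, the variables $(\ell_j,\ell_2,\dots,\ell_{d-2})$ then parametrize a fibre of $(u,v)$ locally diffeomorphically. By (10) and $(*)$, the same holds for $\tilde\Psi$ after a small change of $\ell$.

Fix the endpoint and all variables except $\ell_1,\dots,\ell_{d-2},\ell_{j_2},\ell_{j_3}$. On both sides, $\ell_1$ becomes a smooth function of $(\ell_{j_2},\ell_{j_3})$ with nonzero partial derivatives. By Dufour's result, $\chi$ is smooth near $\ell_1$.

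Since $z$ was arbitrary, $\chi$ is smooth on a dense open set. By symmetry so is $\psi$. Now apply (10) to one block of full rank. It shows that $h$ is smooth on an open set, and $(*)$ finishes the proof. ∎

### 6.3 Perturbing the endpoint pair

**Lemma 7.** *Let $z$ lie on a bridge of $\alpha$, let $Q$ be a transversal at $z$, and let $m\ge1$. For every neighbourhood of $\alpha$, the $m$-jets at $z$ of the endpoint pairs of its members contain a nonempty open set of jets of pairs of line fields.*

*Proof.* Let $L$ be the shape operator. Let $k$ be the relevant simple eigenvalue, with unit eigenvector $\mathbf e$, and put $D=(k-L)|_{\mathbf e^\perp}$. Choose flow box coordinates $(t,y)$ at $z$ with $\mathbf e=\partial_t$. Let $U:\mathbb R^d\to\mathbf e^\perp$ be the inverse of $dy$. A prime denotes covariant differentiation along $\mathbf e$, projected to $\mathbf e^\perp$.

We have $U'=(\nabla\mathbf e)U$. The Codazzi equation gives $D\,\nabla\mathbf e=(L|_{\mathbf e^\perp})'$ on $\mathbf e^\perp$. Hence $Z=DU$ and $N=Z^TZ$ satisfy
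$$Z'=k'D^{-1}Z,\qquad N'=2k'Z^TD^{-1}Z.\tag{11}$$

Consider normal perturbations $\alpha+\varphi\nu$, where $\nu$ is the unit normal. A small cubic term at $z$ makes $k'(z)\ne0$.

Next, a perturbation quadratic in $y$ changes $D(t)$ along the leaf by any small symmetric operator. It leaves the leaf, $k$ and the connection along the leaf unchanged. Keep $D(0)$ fixed. By (11), varying $D^{(j-1)}(0)$ for $j\geq2$ varies $(N^{-1})^{(j)}(0)$ freely, and does not affect lower derivatives. So we can arrange that the derivatives of $N^{-1}$ at $0$ span the symmetric matrices. The values of $k'N^{-1}$ then span them on each side of $t=0$.

Now take $\varphi=f(t)P(y)$, cut off in $y$. Here $f$ is supported in a short interval on one side of $0$, and $P$ is homogeneous of degree $j+1\ge2$.

The first variation of $L$ is $\operatorname{Hess}\varphi+\varphi L^2$. So, modulo $O(|y|^{j+1})$, the variation of the eigenline is $D^{-1}\zeta'$, where $\zeta=f\,U^{-T}\nabla P$. To the same order, the variation of the holonomy is the vector field
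$$\int Z^{-1}\zeta'\,dt=\int k'Z^{-1}D^{-1}\zeta\,dt=\Big(\int fk'N^{-1}dt\Big)\nabla P .$$
The matrix in parentheses can be any symmetric matrix. Diagonal matrices already give every monomial vector field of degree $j$.

By triangularity in $j$, a finite-dimensional family of perturbations realizes an open set of $(m+1)$-jets of holonomy maps fixing $0$. Such jets act transitively on $m$-jets of line fields. Perturbing independently on the two sides of $Q$ proves the lemma. ∎

### 6.4 Proof of Theorem B

Take $\mathcal U$ from Lemma 5. The space of $m$-jets of pairs of line fields at $0\in\mathbb R^d$ has dimension $2(d-1)\binom{m+d}d$.

Let $\mathcal Z$ be the set of jets diffeomorphic to the jet of an endpoint pair of a member of $\mathcal B$, at any point. It is a countable union of smooth images of manifolds of dimension at most $d+d\binom{m+1+d}d$. Since $2(d-1)>d$, for large $m$ it is a countable union of compact null sets.

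For $m\ge d$, the jets that fail to exhibit an independent bracket-generating pair lie in a proper algebraic subset. The pair $\partial_1,\ \partial_2+x_1\partial_3+\dots+x_1^{d-2}\partial_d$ shows that it is proper. Add this subset to $\mathcal Z$.

Fix a countable dense set of points $z\in M$, and take the coordinate hyperplanes $Q$ of a chart at each of them. By Lemma 7 and Baire's theorem, every $\alpha$ in a residual subset of $\mathcal U$ has the following property:

$(\dagger)$ Whenever one of these points $z$ lies on a bridge transverse to $Q$, the jet of its endpoint pair lies outside $\mathcal Z$.

Take such an $\alpha$, and the point $p$ of Lemma 5. Suppose $h$ is an equivalence from a neighbourhood of $p$ to an open set of a principal foliation of some $\beta\in\mathcal B$. This neighbourhood contains an open family of bridges together with their endpoints. By $(\dagger)$, we may shrink the family so that its endpoint pair is independent and bracket-generating.

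The singular points of $\beta$ that are not of type $D_1,D_2,D_3$ form a closed set of dimension at most $n-3$. The maps $\pi_\pm$ are open, and $\dim S=n-2$. So after shrinking again, all the image leaves end at points of types $D_1,D_2,D_3$.

Such a point has finitely many saddle separatrices, whereas the fibres of $\pi_\pm$ are arcs. After a last shrinking, the image leaves are therefore bridges.

Thus $h$ induces a homeomorphism of transversals that matches the endpoint pairs. By Lemma 6, it is a smooth diffeomorphism on an open set. The leaves through this open set contain one of the chosen points $z$. The jet of the endpoint pair at $z$ then lies in $\mathcal Z$, contradicting $(\dagger)$. ∎
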